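# Dynamical Symmetry Breaking with a Prescribed Decoupling Limit

Claude

*Autonomous unpublished manuscript*

**Abstract**

We construct theories of fermions and gauge fields whose decoupling limit is a prescribed renormalizable Higgs model. The only new interactions are non-derivative four-fermion terms, and their couplings are given in closed form. In bubble approximation the construction covers every strictly stable Higgs potential whose quartic couplings obey an explicit upper bound, and it reproduces the global vacuum. On a finite lattice a limit of the construction is exact, with no bound on the couplings. As an application we obtain a fully dynamical left–right model with composite triplets, spontaneously broken parity, and the observed top and Higgs masses.

---

The Higgs boson has a mass of 125 GeV, and its measured couplings agree with the Standard Model. A dynamical explanation of electro-weak symmetry breaking must therefore have a limit in which a light scalar survives and the rest of the new sector decouples. Lindner [1] stressed this requirement long before the discovery and asked whether such models can be built systematically. His example was the left–right model of Akhmedov, Lindner, Schnapka and Valle [2]. He expected that other examples exist, and that compositeness would leave restrictions on the low-energy parameters. We will give a general construction and show that in it these restrictions reduce to an upper bound on the quartic couplings.

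The prototype is top condensation [3]. In the Bardeen–Hill–Lindner (BHL) model one fermion loop generates both the kinetic term and the quartic coupling of the Higgs field. With $v=174$ GeV and a cutoff $\Lambda$, the bubble approximation gives

$$
m_t^2=\frac{16\pi^2v^2}{N_c\ln(\Lambda^2/m_t^2)},\qquad m_h=2m_t . \tag{1}
$$

The first relation is the Pagels–Stokar formula [4] for a constant mass function. For a low cutoff both masses are far too large. The model of [2] corrects the top mass, but it also meets an obstacle: with triplets made of leptons, parity cannot break. The authors therefore used composite doublets, for which gauge loops decide in favour of parity breaking.

Later progress has gone in two directions. One is the construction of particular models. The top see-saw [5] lowers the top mass. A pseudo-Goldstone Higgs [6] can be obtained from four-fermion dynamics [7, 8], and a mass of 125 GeV is then possible. Hill has recently proposed an extended bound-state wave function for the same purpose [9]. Each of these models treats a specific scalar sector.

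The other direction is the equivalence of elementary and composite scalars at large $N$, due to Hasenfratz et al. and Zinn-Justin [10]. It removes the relations (1), but it does so by adding fermionic operators of dimension greater than six. With four-fermion terms alone, the usual identification of the two theories imposes compositeness conditions on the couplings; see [11] for a general discussion.

We ask for more than either approach provides:

- The gauge group, the scalar representation, the potential and the Yukawa couplings are prescribed in advance.
- Apart from gauge couplings, the interactions are non-derivative four-fermion terms, which respect all symmetries of the prescribed model.
- The desired vacuum is the global minimum.
- No additional state remains light.

The idea is to let the condensate be a rank-one projector $uu^T$. Four-fermion terms are quadratic in the condensate and hence quartic in $u$. In this way they supply all the couplings of a renormalizable potential. The Goldstone nature of the scalars is taken from [6–8], and the generation of a quartic by heavy-scalar exchange is familiar from little Higgs models [12]. To our knowledge the general construction and the two theorems below are new.

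We call the prescribed model the *target*. It has $n$ real scalars $\varphi$ in an orthogonal representation $\mathbf r$ of a compact group $\mathcal G$. This group contains the gauge group and any global or discrete symmetries that we wish to keep, such as parity. The Euclidean Lagrangian is

$$
\mathcal L_{\rm target}=\mathcal L_{\rm kin}+\varphi_iO_i+\tfrac12|\nabla\varphi|^2+V(\varphi). \tag{2}
$$

Here $\mathcal L_{\rm kin}$ describes the gauge fields and the ordinary fermions, and the $O_i$ are the fermion bilinears of the Yukawa couplings. We split the potential by degree, $V=V_4+V_3+V_{\le2}$, and assume strict stability:

$$
V_4(\varphi)\ge\nu|\varphi|^4,\qquad \nu>0 .
$$

Put $d=n+1$. We use real symmetric $d\times d$ matrices in $1+n$ block form, with $\langle A,B\rangle={\rm Tr}\,AB$, and define

$$
X_0=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad
Z(\varphi)=\begin{pmatrix}0&\varphi^T\\ \varphi&0\end{pmatrix},\qquad
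\omega(\varphi)=\begin{pmatrix}-|\varphi|^2&0\\0&\varphi\varphi^T\end{pmatrix}.
$$

The matrix $\omega$ lies in the space $\mathcal H$ of traceless block-diagonal matrices, and $\|\omega\|^2=2|\varphi|^4$. Its entries include all quadratic monomials. There are therefore a symmetric operator $K$ on $\mathcal H$ and a linear map $C:\mathbb R^n\to\mathcal H$ with

$$
V_4=\langle\omega,K\omega\rangle,\qquad V_3=2\langle\omega,C\varphi\rangle . \tag{3}
$$

After averaging over $\mathcal G$, both commute with the symmetry. One can choose $K\ge0$ whenever $V_4$ is a sum of squares. We write $k$ for the operator norm of $K$.

Now remove the scalars and add $N$ copies of Dirac fermions $\Psi$ in the representation $\mathbf 1\oplus\mathbf r$. They are vector-like and add no gauge anomaly. The interactions are most easily written with a real symmetric auxiliary matrix $\Phi$, which we parametrize as

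$$
\Phi=m(1-2X),\qquad X=X_0+\frac{Z(\varphi)}{f}+\frac{H}{f^2},\qquad H=\eta+\frac{\sigma}{\sqrt d}\,\mathbb 1,\quad \eta\in\mathcal H. \tag{4}
$$

This is only an affine change of variables from $\Phi$ to $(\varphi,\eta,\sigma)$. The model is

$$
\mathcal L=\mathcal L_{\rm kin}+\varphi_iO_i+\bar\Psi(\gamma_\mu\nabla_\mu+\Phi)\Psi+\frac{{\rm Tr}\,\Phi^2}{2G}+Q(\varphi,\eta,\sigma). \tag{5}
$$

We use the gauge-invariant proper-time cutoff $\Lambda$. The constituent mass $m$ is related to $G$ by the gap equation, and the remaining constants are defined by

$$
\frac1{2G}=\frac N{8\pi^2}\int_{\Lambda^{-2}}^\infty\frac{ds}{s^2}e^{-sm^2},\qquad
L=\int_{\Lambda^{-2}}^\infty\frac{ds}{s}e^{-sm^2},\qquad
\lambda_*=\frac{m^2}{f^2}=\frac{\pi^2}{NL}. \tag{6}
$$

For $\Lambda\gg m$ one has $L\simeq\ln(\Lambda^2/m^2)$. Finally, with $R=(\lambda_*-K)^{-1}$ and $j=\lambda_*\eta+C\varphi$, we choose

$$
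Q=V_{\le2}(\varphi)+\langle j,Rj\rangle-\lambda_*\|\eta\|^2+\lambda_*\sigma^2 . \tag{7}
$$

The essential point is that $Q$ has degree two, so that (5) contains neither a kinetic term nor a cubic or quartic term for $\Phi$.

In bubble approximation one integrates out $\Psi$ and treats the resulting action at tree level. This is the leading order in $1/N$ when the quartic couplings and the squared gauge and Yukawa couplings are counted as $1/N$. As usual, the vacuum is found by minimizing over constant fields.

**Theorem 1.** *Fix $N$ and $\Lambda/m$ with $L\ge\frac12$, and put $c=1/(13d)$. Assume either*

$$
\text{(A)}\quad K\ge0,\ \ k<\lambda_*,\qquad\text{or}\qquad\text{(B)}\quad 16k^2\le c\,\nu\lambda_* .
$$

*Then the following holds when $m$ is large compared with the mass parameters of the target.*

1. *The model (5) is a $\mathcal G$-invariant theory of gauge fields and fermions, with invariant bare masses and attractive non-derivative four-fermion terms.*
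2. *In bubble approximation its low-energy Lagrangian is (2), up to a renormalization of the gauge couplings and terms of order $1/m^2$.*
3. *The global minima of its effective potential approach global minima of $V$ as $m\to\infty$. Suppose the latter form one $\mathcal G$-orbit, with positive Hessian transverse to it. Then the same is true of the composite model, the unbroken group is the same, and the vacuum value of $\varphi$ differs by $O(1/m^2)$.*

Every strictly stable quartic satisfies (B) when its overall size is small enough, since $k$ and $\nu$ scale in the same way. Condition (A) is much less restrictive and covers our examples. Note that $\nu\le2k$, so (B) implies $k\le c\lambda_*/8$. Hence $R>0$ in both cases.

**Proof.** We begin with the fermion loop. The operator $D=\gamma_\mu\nabla_\mu+\Phi$ obeys $\gamma_5D\gamma_5=D^\dagger$, and its regulated contribution to the action is

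$$
\frac N2\int_{\Lambda^{-2}}^\infty\frac{ds}s\,{\rm Tr}\,e^{-sD^\dagger D}.
$$

For constant fields, and up to a constant, the effective potential is $V_{\rm eff}=V_0+Q$, where

$$
V_0={\rm Tr}\,[F(\Phi^2)-F(m^2)],\qquad F(y)=\frac y{2G}+\frac N{8\pi^2}\int_{\Lambda^{-2}}^\infty\frac{ds}{s^3}e^{-sy}.
$$

Let $t$ be an eigenvalue of $\Phi/m$ and put $b=m^2(t^2-1)$. The gap equation gives

$$
F(m^2t^2)-F(m^2)=\frac N{8\pi^2}\int_{\Lambda^{-2}}^\infty\frac{ds}{s^3}e^{-sm^2}\left(e^{-sb}-1+sb\right).
$$

For $b\le0$ the bracket is at least $s^2b^2/2$, so the integral is at least $f^2m^2(t^2-1)^2/16$. For $b>0$ the bracket is at least $s^2b^2/(2+sb)$. The mean of $s$ in the probability measure $e^{-sm^2}ds/(sL)$ is at most $1/(Lm^2)\le2/m^2$. Jensen's inequality then gives the lower bound $f^2m^2(t^2-1)^2/(16t^2)$. In both cases

$$
F(m^2t^2)-F(m^2)\ge\frac{f^2m^2}{16}(|t|-1)^2 . \tag{8}
$$

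Letting $t\to\infty$ in (8) shows that $1/(2G)\ge f^2/16$. The quadratic part of ${\rm Tr}\,\Phi^2/(2G)$ is therefore at least $\frac12m^2|\varphi|^2+\frac14\lambda_*\|H\|^2$. Expanding (7), we have

$$
Q=\lambda_*\sigma^2+\langle\eta,(K+K^2R)\eta\rangle+Q_1,\qquad
Q_1=2\lambda_*\langle\eta,RC\varphi\rangle+\langle C\varphi,RC\varphi\rangle+V_{\le2}. \tag{9}
$$

Here $K+K^2R\ge K\ge-\lambda_*/8$. The coefficients of $Q_1$ do not depend on $m$, and each of its quadratic terms contains $\varphi$. The total quadratic form in (5) is thus positive for large $m$.

In components, the $\Phi$-dependent part of (5) is $\frac12\Phi\cdot M\Phi+\Phi\cdot(\mathcal J+\beta)$. Here $M>0$, $\beta$ is constant, and $\mathcal J$ collects the fermion bilinears. The Gaussian integral over $\Phi$ gives

$$
-\tfrac12(\mathcal J+\beta)\cdot M^{-1}(\mathcal J+\beta). \tag{10}
$$

These are the four-fermion terms and the bare masses. All ingredients are $\mathcal G$-invariant, which proves the first statement.

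For the second statement put $J=1-2X_0$ and $\Omega_{\mu\nu}=[\nabla_\mu,\nabla_\nu]$. The gauge fields are block-diagonal, so $\nabla J=0$. We have

$$
D^\dagger D=-\nabla^2+m^2+E,\qquad E=\Phi^2-m^2-\gamma_\mu\nabla_\mu\Phi-\tfrac12\gamma_\mu\gamma_\nu\Omega_{\mu\nu}.
$$

Using $Z^2=J\omega$, eq. (4) gives the exact relations

$$
\Phi^2-m^2=-4\lambda_*\Big[J(H-\omega)-\frac{\{Z,H\}}f-\frac{H^2}{f^2}\Big],\qquad
\nabla\Phi=-2\sqrt{\lambda_*}\Big[\nabla Z+\frac{\nabla H}f\Big]. \tag{11}
$$

Thus $E$ stays finite as $m\to\infty$.

Up to total derivatives, the heat-kernel density has the standard expansion [13]

$$
\frac{e^{-sm^2}}{(4\pi s)^2}\,{\rm tr}\Big[1-sE+s^2\Big(\tfrac12E^2+\tfrac1{12}\Omega_{\mu\nu}\Omega_{\mu\nu}\Big)+O(s^3)\Big].
$$

At fixed $\Lambda/m$, the term of order $s^p$ contributes with a coefficient proportional to $m^{4-2p}$. By the gap equation, the term $p=1$ cancels the field dependence of ${\rm Tr}\,\Phi^2/(2G)$. The terms $p\ge3$ are $O(1/m^2)$. The term $p=2$ is

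$$
\frac1{16\lambda_*}{\rm Tr}\Big[(\Phi^2-m^2)^2+(\nabla\Phi)^2-\tfrac13\Omega_{\mu\nu}\Omega_{\mu\nu}\Big].
$$

Its last part renormalizes each gauge coupling according to

$$
\frac1{g^2}=\frac1{g_0^2}+\frac{NL\,I_{\mathbf r}}{12\pi^2}, \tag{12}
$$

where $I_{\mathbf r}$ is the Dynkin index. In the other two parts we insert (11). Terms of order $1/f$ vanish, because block-diagonal and off-diagonal matrices are orthogonal. The scalar Lagrangian becomes

$$
\tfrac12|\nabla\varphi|^2+\lambda_*\|\eta-\omega\|^2+\lambda_*\sigma^2+Q+O(1/m^2).
$$

The choice (7) was made so that the square can be completed. With $\zeta=j-(\lambda_*-K)\omega$, eq. (3) gives the identity

$$
\lambda_*\|\eta-\omega\|^2+\lambda_*\sigma^2+Q=V(\varphi)+\langle\zeta,R\zeta\rangle+2\lambda_*\sigma^2 . \tag{13}
$$

The fields $\eta$ and $\sigma$ have a positive quadratic form of order one, while their kinetic terms are of order $1/m^2$. They therefore produce no light states. At leading order their equations of motion are $\zeta=\sigma=0$, and what remains is (2). This proves the second statement.

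The expansion just used says nothing about fields of order $m$, where a deeper minimum might lie. To exclude this we need a global bound. Let $\epsilon$ be the distance from $X$ to the nearest projector, let $\ell$ be the rank of that projector, and put $\tau=|{\rm Tr}X-1|/\sqrt d=|\sigma|/f^2$. Summing (8) over the eigenvalues gives $V_0\ge\lambda_*f^4\epsilon^2/4$.

Moreover $|\ell-1|\le\sqrt d\,(\epsilon+\tau)$. A projector of rank $\ell$ lies within $\sqrt{|\ell-1|}\le|\ell-1|$ of the set $\mathcal P$ of rank-one projectors. By the Cauchy–Schwarz inequality,

$$
{\rm dist}(X,\mathcal P)^2\le\big[(1+\sqrt d)\epsilon+\sqrt d\,\tau\big]^2\le13d\,\big(\tfrac14\epsilon^2+\tau^2\big). \tag{14}
$$

Let $uu^T$ be a nearest point of $\mathcal P$, with $u=(u_0,u_\perp)$, and put $\psi=fu_\perp$ and $e=\eta-\omega(\psi)$. Then

$$
\delta^2\equiv f^4\,{\rm dist}(X,\mathcal P)^2=2f^2|\varphi-u_0\psi|^2+\|e\|^2+\sigma^2,
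$$

and (14) gives $V_0+\lambda_*\sigma^2\ge c\lambda_*\delta^2$.

We next claim that

$$
\tfrac12c\lambda_*\|e\|^2+\langle\eta,K\eta\rangle\ge\tfrac14c\,\nu|\psi|^4 . \tag{15}
$$

In case (A) this follows from $V_4(\psi)\le2\langle\eta,K\eta\rangle+2\lambda_*\|e\|^2$. In case (B) the left side is at least

$$
\nu|\psi|^4-2\sqrt2\,k|\psi|^2\|e\|+\tfrac14c\lambda_*\|e\|^2\ \ge\ \Big(\nu-\frac{8k^2}{c\lambda_*}\Big)|\psi|^4\ \ge\ \tfrac12\nu|\psi|^4 .
$$

Combining (9) and (15), we find for all fields

$$
V_{\rm eff}\ge\tfrac12c\lambda_*\delta^2+\tfrac14c\,\nu|\psi|^4+Q_1 .
$$

Use units in which the mass parameters of the target are of order one, and put $r^2=\delta^2+|\psi|^4$. Then $|\varphi|\le r^{1/2}+r/f$ and $\|H\|\le2r$. Hence $|Q_1|\le{\rm const}\,(1+r^{3/2}+r^2/f)$, and for large $f$

$$
V_{\rm eff}\ge c_1r^2-c_2 ,
$$

with positive constants independent of $f$. Since $V_{\rm eff}=V(0)$ at $\varphi=H=0$, all global minima lie in a bounded region that does not depend on $f$.

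In that region $V_{\rm eff}$ converges to (13), together with its derivatives, with error $O(1/f^2)$. The minima therefore converge. If the minimizing orbit of $V$ is nondegenerate, so is that of (13). On a small slice transverse to this orbit $V_{\rm eff}$ is strictly convex. It has a unique minimum there, displaced by $O(1/f^2)$. Uniqueness implies that the original unbroken group fixes this minimum, and points of the slice cannot have a larger stabilizer. Every nearby orbit meets the slice, which proves the third statement. ∎

One may suspect that this freedom is an artefact of the bubble approximation. We therefore show that the construction also has a limit in which all quantum fluctuations of the target are reproduced. The tool is the expansion in the inverse fermion mass, which is known from lattice Higgs–Yukawa models at strong coupling [14].

Take a finite periodic four-dimensional lattice with unit spacing and at least three sites in each direction. Let $U_{x\mu}$ be the gauge links, with any continuous action. The ordinary fermions may have any bilinear action that is continuous in $U$ and affine in $\varphi$; we use the same one in both theories. The scalar action of the target is

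$$
S_H=\tfrac12\sum_{x,\mu}|\varphi_x-U_{x\mu}\varphi_{x+\mu}|^2+\sum_xV(\varphi_x).
$$

In the composite model we take naive lattice fermions $\Psi$, keep (4) and (5), and replace (6) and (7) by

$$
m=N^{1/3},\qquad \frac1G=\frac{4N}{m^2},\qquad f^2=\frac{8N}{m^2},\qquad Q=Q'+N\tau^2,
$$

$$
Q'=V_{\le2}(\varphi)+2\langle\eta,C\varphi\rangle+\langle\eta,K\eta\rangle . \tag{16}
$$

The quadratic form is positive for large $N$ because $f^4/N\to0$. So this is again a theory of on-site four-fermion terms.

**Theorem 2.** *Let $V$ be any strictly stable potential of degree four, and suppose that the partition function of the lattice target is nonzero. As $N\to\infty$ at fixed target couplings, all correlation functions of $\varphi$, the links and the ordinary fermions in the model (16) converge to those of the target.*

**Proof.** Integrating out the ordinary fermions, with any insertions, leaves a function that is polynomial in $\varphi$ and continuous in $U$. It suffices to treat integrals of such functions. Put $W=\Phi/m$, and let $D_0$ be the massless lattice Dirac operator, so that $\|D_0\|\le4$. Up to a constant, the remaining weight is

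$$
\det(W+D_0/m)^N\exp\Big\{-\sum_x\big[2N({\rm Tr}\,W_x^2-d)+N\tau_x^2+Q'_x\big]\Big\}.
$$

The modulus of the determinant is at most $\prod(|t|+4/m)^4$, where $t$ runs over the eigenvalues of all $W_x$. Also

$$
2(t^2-1)-4\ln(|t|+4/m)\ge2(|t|-1)^2-16/m .
$$

By (14), each site is therefore suppressed by $\exp[-cN\,{\rm dist}(X,\mathcal P)^2]$. The error terms in the exponent are bounded by ${\rm const}\,(N/m+f^4)(1+{\rm dist}^2)$, and $N/m+f^4=o(N)$. Configurations in which some $X_x$ is farther than $\frac14$ from $\mathcal P$ thus contribute $O(e^{-c'N})$ for some $c'>0$.

In the remaining region write $X=uu^T+\xi/\sqrt N$, where $uu^T$ is the nearest point of $\mathcal P$ and $\xi$ is normal to $\mathcal P$. Choose $u_0\ge0$ and put $\psi=fu_\perp$. Here $W^{-1}$ is bounded, and odd orders of the expansion in $D_0$ vanish under the Dirac trace. Hence

$$
N\ln\det(W+D_0/m)=4N\sum_x\ln|\det W_x|+\frac{f^2}8\sum_{x,\mu}{\rm Tr}\big(W_x^{-1}U_{x\mu}W_{x+\mu}^{-1}U_{x\mu}^T\big)+O(N/m^4).
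$$

The remainder is $O(N^{-1/3})$, uniformly in $U$. Put $\theta=f^2/\sqrt N=8N^{-1/6}$. Since $W^{-1}=1-2uu^T+O(\|\xi\|/\sqrt N)$, the second term equals a constant plus

$$
-\frac{f^2}2\sum_{x,\mu}\big[1-(u_x\cdot U_{x\mu}u_{x+\mu})^2\big]+O\Big(\theta\sum_x\|\xi_x\|\Big).
$$

The displayed sum gives a nonpositive contribution. At fixed $\psi$ it tends to $-\frac12\sum|\psi_x-U_{x\mu}\psi_{x+\mu}|^2$.

Furthermore $\varphi=u_0\psi+O(\theta\|\xi\|/f)$ and $\eta=\omega(\psi)+O(\theta\|\xi\|)$. Thus $\varphi\to\psi$ and $Q'\to V(\psi)$ pointwise, and for large $N$

$$
Q'\ge\tfrac12\nu|\psi|^4-{\rm const}\,(1+\theta\|\xi\|^2).
$$

The on-site terms proportional to $N$ are at least $c\|\xi\|^2$. They converge to a Gaussian action for $\xi$, which by $O(d)$ invariance is independent of $u$ in a frame adapted to $u$. The whole weight is therefore bounded by

$$
{\rm const}\,\exp\Big[-\tfrac12\sum_x\big(c\|\xi_x\|^2+\nu|\psi_x|^4\big)\Big].
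$$

Configurations with $|u_\perp|>\frac12$ at some site are suppressed by $e^{-\nu f^4/32}$, which beats every power of $N$. Elsewhere the Jacobian of $X\mapsto(\psi,\xi)$ is a fixed power of $N$ times a bounded function that tends to a constant. Dominated convergence now applies. The $\xi$ integral factorizes and cancels in normalized expectations, leaving the weight $e^{-S_H}$. ∎

Let us return to Theorem 1 and apply it first to the Standard Model. Here $n=4$ and $V=\lambda(\frac12|\varphi|^2-v^2)^2$, so we may take $K=\lambda/8$ and $C=0$. Each copy of $\Psi$ consists of two doublets and a singlet. Up to a constant, eq. (7) becomes

$$
Q=-\lambda v^2|\varphi|^2+\frac{\lambda\lambda_*}{8\lambda_*-\lambda}\|\eta\|^2+\lambda_*\sigma^2 .
$$

In the decoupling limit the relations (1) are replaced by

$$
m_t=y_tv,\qquad m_h^2=4\lambda v^2,\qquad 0<\lambda<\frac{8\pi^2}{NL}, \tag{17}
$$

with $y_t$ a free parameter. The Pagels–Stokar relation no longer fixes the top mass, because the kinetic term is generated by the heavy constituents. For $N=20$ and $L=3$, which corresponds to $\Lambda\simeq6m$, the allowed range is $\lambda<1.3$. The observed value is $\lambda\simeq0.13$.

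The upper limit in (17) cannot be raised by another $m$-independent quadratic $Q$. Setting $H=0$ shows that the low-energy potential obeys

$$
\min_H\big(\lambda_*\|H-\omega\|^2+Q\big)\le2\lambda_*|\varphi|^4+Q(\varphi,0,0),
$$

which forces $\lambda\le8\lambda_*$. Apart from the endpoint, (17) is therefore the complete range of positive couplings in this class of models.

We now turn to $SU(3)_c\times SU(2)_L\times SU(2)_R\times U(1)_{B-L}$ with exact parity. We choose the scalar sector for which parity breaking failed in [2], namely a bi-doublet $\Sigma$ and two triplets $\Delta_{L,R}$ with $B-L=2$ [15]. It has $n=20$. The triplets are traceless complex $2\times2$ matrices, and parity acts as $\Sigma\leftrightarrow\Sigma^\dagger$, $\Delta_L\leftrightarrow\Delta_R$. Writing $\|A\|^2={\rm Tr}A^\dagger A$ and $n_{L,R}=\|\Delta_{L,R}\|^2$, we take, with $\lambda,\rho>0$,

$$
\begin{aligned}
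V={}&\lambda\big(\|\Sigma\|^2-v^2\big)^2+\rho\Big[(n_L+n_R-v_R^2)^2+n_Ln_R\\
&+|{\rm Tr}\Delta_L^2|^2+|{\rm Tr}\Delta_R^2|^2+\|\Sigma\Delta_R\|^2+\|\Sigma^\dagger\Delta_L\|^2\Big].
\end{aligned} \tag{18}
$$

This potential is parity invariant, strictly stable and a sum of squares. At a zero of $V$ one triplet vanishes, and by parity we may take it to be $\Delta_L$. The other is nilpotent with norm $v_R$, and $\Sigma\Delta_R=0$. Up to gauge transformations,

$$
\Delta_L=0,\qquad \Delta_R=\begin{pmatrix}0&0\\v_R&0\end{pmatrix},\qquad \Sigma=\begin{pmatrix}v&0\\0&0\end{pmatrix}. \tag{19}
$$

The global minima thus form one orbit. Parity is broken, and only colour and electric charge survive as gauge symmetries.

A zero mode of the Hessian must leave every squared expression in (18) zero to first order. This requires

$$
\delta\Delta_L=0,\qquad \delta\Delta_{R,12}=0,\qquad {\rm Re}\,\delta\Delta_{R,21}={\rm Re}\,\delta\Sigma_{11}=0,
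$$

$$
\delta\Sigma_{22}=0,\qquad v_R\,\delta\Sigma_{12}+v\,\delta\Delta_{R,11}=0 .
$$

These are 14 independent real conditions. The six remaining directions are the eaten Goldstone bosons, so the orbit is nondegenerate. The field ${\rm Re}\,\delta\Sigma_{11}$ does not mix with the others and has $m_h^2=4\lambda v^2$. All other physical scalars have masses of order $\sqrt\rho\,v_R$ for $v_R\gg v$.

It remains to check (A). Write the complex components as $(a+ib)/\sqrt2$, and let $B$ be the lower $20\times20$ block of $\eta$. Split it into blocks labelled by $\Sigma$, $L$ and $R$, and let $B_{\Delta\Delta}$ denote the whole $12\times12$ triplet block. At $B=\varphi\varphi^T$ the quartic terms of (18) are values of the following nonnegative quadratic forms in $B$:

- $\|\Sigma\|^4$, $(n_L+n_R)^2$ and $n_Ln_R$ are $\frac14\|B_{\Sigma\Sigma}\|^2$, $\frac14\|B_{\Delta\Delta}\|^2$ and $\frac14\|B_{LR}\|^2$.
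- $|{\rm Tr}\Delta_R^2|^2$ is the sum of the squared overlaps of $B_{RR}$ with two orthogonal matrices of squared norm $\frac32$. This form is at most $\frac32\|B_{RR}\|^2$.
- $\|\Sigma\Delta_R\|^2$ gives a form that is at most $\|B_{\Sigma R}\|^2$. Passing from real to complex components gives a factor $\frac12$, and the contraction over two index values gives a factor 2.

The same bounds hold for $\Delta_L$. Off-diagonal blocks count twice in $\|B\|^2\le\|\eta\|^2$. We obtain

$$
K\ge0,\qquad k\le\tfrac14\max(\lambda,7\rho).
$$

For $\lambda=0.13$ and $\rho=0.1$, condition (A) holds whenever $NL<56$. The indices in (12) are 6 for each $SU(2)$ and 12 for the charge $(B-L)/2$. With $g^2\simeq0.4$ and $g_{B-L}^2\simeq0.2$, the bare $1/g_0^2$ stay positive for $NL\lesssim40$.

Theorem 1 now gives a left–right model without fundamental scalars, whose global vacuum breaks parity already in bubble approximation and whose Higgs mass is 125 GeV. With $\tilde\Sigma=\tau_2\Sigma^*\tau_2$, the couplings $\bar Q_L(Y\Sigma+\tilde Y\tilde\Sigma)Q_R$ give

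$$
M_u=vY,\qquad M_d=v\tilde Y .
$$

Parity requires only that $Y$ and $\tilde Y$ be Hermitian, so all quark masses and mixings can be accommodated. The lepton couplings to the triplets give the usual see-saw mechanism. The heavy channels $\eta$ and $\sigma$ have no direct coupling to quarks or leptons. Flavour violation is therefore that of the target up to $O(1/m^2)$, and the Standard Model is recovered for $v\ll v_R\ll m$.

This does not contradict [2], where the triplets were made of ordinary leptons and fermions in larger representations were explicitly left aside. The coupling $n_Ln_R$, which was missing there, is supplied here through the heavy channel $\eta$. The doublet version follows in the same way: replace $\Delta_{L,R}$ by doublets and drop the terms $|{\rm Tr}\Delta^2|^2$.

The limits of these results should be kept in mind. Theorem 1 is a leading-order statement. We have not calculated the $1/N$ corrections, and for a scalar sector as large as (18) they need not be numerically small. Theorem 2 involves no such approximation, but it holds in finite volume, with constituents heavier than the inverse lattice spacing, and it makes no claim about a continuum limit. The hierarchy $v\ll m$ requires tuning, as in other models with a decoupling limit. The masses are accommodated rather than predicted. We have also not derived the four-fermion terms from a renormalizable theory or studied the cosmology of the constituents.

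In summary, dynamical symmetry breaking with a decoupling limit can be constructed systematically. Equations (5)–(7) turn a prescribed Higgs model, subject to an explicit bound on its quartic couplings, into a four-fermion theory with the same symmetries, the same vacuum and the same light particles. The fermionic operators of dimension greater than six that were needed in earlier equivalence results do not appear. The Standard Model and the left–right model with triplets are both included, with the measured top and Higgs masses. Within this class of theories the BHL mass relations reduce to a single upper bound on the Standard Model Higgs mass.
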